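\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{question}{Question}[section]

\def\P{{\mathcal P}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\D{{\mathcal D}}

\title{A Short Proof of the Phase Transition of Degeneracy\\ in Minor-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each edge of an $n$-vertex $H$-minor free graph independently with probability $p$. For a large class of pairs $(r,H)$, Liu and Wei determined the threshold below which the resulting graph is $(r-1)$-degenerate, or $r$-choosable, with high probability. For the other pairs they proved lower bounds.

We give a short proof of both results. Its core is a greedy packing argument that needs only the bounded degeneracy of proper minor-closed families. The argument also shows that the natural construction, in which many copies of one graph are glued along a common stable set, gives the correct threshold for degeneracy in every proper minor-closed family that admits such a construction.
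\end{abstract}

\section{Introduction}

For a graph $G$ and $p\in[0,1]$, the random graph $G(p)$ is obtained from $G$ by retaining every edge independently with probability $p$. Motivated by a question of Reichman on $3$-coloring random subgraphs of planar graphs, Liu and Wei \cite{LW} asked how small $p$ must be to make $G(p)$ degenerate for all $G$ in a minor-closed family. They found that the answer for $H$-minor free graphs is often governed by the vertex-covers of $H$.

The upper bounds in \cite{LW} come from explicit examples. The lower bounds take up most of that paper. They rest on a structural lemma about balls around vertices of low degree \cite[Lemma 4.4]{LW}, which is then refined in three further steps \cite[Lemmas 5.2--5.4]{LW}. Here we replace this chain by three short lemmas, and we also shorten the case analysis that identifies the exponents. We know of no earlier proof other than the original one.

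\subsection{Definitions and the main question}

A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. It is \emph{$r$-choosable} if it can be properly colored from any lists of size at least $r$ assigned to its vertices. Following \cite{LW}, we write $\D_r$ for being $(r-1)$-degenerate and $\chi_r^\ell$ for being $r$-choosable. Greedy coloring shows that $\D_r$ implies $\chi_r^\ell$.

A minor-closed family is \emph{proper} if it omits some graph, and $\M(H)$ denotes the family of graphs with no $H$-minor. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

\begin{dfn}\label{def:threshold}
Let $\G$ be an infinite minor-closed family, let $\P\in\{\D_r,\chi_r^\ell\}$, and let $p^*:\mathbb N\to(0,1]$. Below, $(G_n)$ ranges over sequences in $\G$ with $|V(G_n)|=n$, and $p$ ranges over functions $\mathbb N\to[0,1]$.
\begin{enumerate}
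\item We write $p_\G^\P=\Omega(p^*)$ if, for every $(G_n)$, the graph $G_n(p)$ a.a.s.\ has $\P$ whenever $p/p^*\to0$.
\item We write $p_\G^\P=O(p^*)$ if, for some $(G_n)$, the graph $G_n(p)$ a.a.s.\ fails $\P$ whenever $p/p^*\to\infty$.
\end{enumerate}
If both hold, then $p^*$ is a {\rm threshold} and we write $p_\G^\P=\Theta(p^*)$. By convention, finite families have threshold $\Theta(1)$.
\end{dfn}

\begin{question}[\cite{LW}]\label{q:main}
Given $r\ge2$ and $H$, what is the order of $p_{\M(H)}^{\D_r}$?
\end{question}

\subsection{Our results}

Let $\tau(H)$ be the least number of vertices meeting all edges of $H$, and let $\delta(H)$ be the minimum degree of $H$. We write $tG$ for $t$ disjoint copies of $G$, and $I_t$ for $tK_1$. The \emph{join} $G\vee G'$ is the disjoint union of $G$ and $G'$ together with all edges between them. Our aim is to prove the main theorem of \cite{LW}.

\begin{theorem}[{Liu and Wei \cite[Theorem 1.4]{LW}}]\label{thm:main}
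Let $r\ge2$ be an integer, let $H$ be any graph, and let $\P\in\{\D_r,\chi_r^\ell\}$. Put $\tau=\tau(H)$. We have $p_{\M(H)}^\P=\Theta(n^{-1/q})$ with the following values of $q$.
\begin{enumerate}
\item $q=r$, if $\tau\ge r+1$.
\item $q=(r+2-\tau)r-\binom{r+2-\tau}{2}$, if $1\le\tau\le r$ and no graph $K_{\tau-1}\vee tK_{r+2-\tau}$ contains $H$ as a subgraph.
\item $q=2r-1$, if $1\le\tau\le r\le\delta(H)$ and no graph $K_{r-1}\vee tK_2$ contains $H$ as a subgraph.
\item $q=3r-3$, if $1\le\tau\le r\le\delta(H)$, some graph $K_{r-1}\vee tK_2$ contains $H$ as a subgraph, and $H\notin\{K_2,K_3,K_4\}$.
\end{enumerate}
The threshold is $\Theta(1)$ if $H=K_{r+1}$ with $r\le3$, or if $H$ consists of isolated vertices and at most one star with at most $r$ edges.
\end{theorem}

We deduce it from a statement that involves no cases. The integer $r\ge2$ is fixed from now on.

\begin{dfn}\label{def:gadget}
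A {\rm gadget} is a connected graph $F$ with a specified, possibly empty, stable set $Z$, such that $F-Z$ is nonempty and connected and all its vertices have degree at least $r$ in $F$. We call $Z$ the {\rm heart} and $F-Z$ the {\rm body}.

The graph $F^{(t)}$ is obtained from $t$ disjoint copies of $F$ by identifying the $t$ copies of each heart vertex. The gadget is {\rm duplicable} in a family $\G$ if $F^{(t)}\in\G$ for all $t\ge1$.
\end{dfn}

This gluing and the word ``heart'' come from \cite{LW}. The word ``duplicable'' comes from Liu's work on counting homomorphisms \cite{Liu}, where duplication is likewise shown to be optimal.

\begin{theorem}\label{thm:general}
Let $\G$ be a proper minor-closed family in which some gadget is duplicable, and let $q$ be the least number of edges of such a gadget. Then $p_\G^{\D_r}=\Theta(n^{-1/q})$. If some duplicable gadget with $q$ edges has a complete graph as its body, then also $p_\G^{\chi_r^\ell}=\Theta(n^{-1/q})$.
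\end{theorem}

We also recover the second theorem of \cite{LW}, which gives lower bounds for the remaining pairs $(r,H)$. A \emph{padded gadget} is a gadget with at most $\tau(H)-1$ heart vertices, to whose heart isolated vertices have been added to bring its size to $\tau(H)-1$. Let $s_r(H)$ be the largest integer $s\le\binom{r+1}{2}$ such that, for every padded gadget $F$ with at most $s$ edges, some $F^{(t)}$ has an $H$-minor.

\begin{theorem}[{Liu and Wei \cite[Theorem 1.6]{LW}}]\label{thm:second}
Let $2\le\tau=\tau(H)\le r$ and $\P\in\{\D_r,\chi_r^\ell\}$.
\begin{enumerate}
\item $s_r(H)+1\ge(r+2-\tau)r-\binom{r+2-\tau}{2}=\binom{r+1}{2}-\binom{\tau-1}{2}$.
\item $p_{\M(H)}^\P=\Omega(n^{-1/q})$ for $q=\min\{s_r(H)+1,\binom{r+1}{2}\}$.
\end{enumerate}
\end{theorem}

The cap $\binom{r+1}{2}$ in Theorem \ref{thm:second} does not appear in Theorem \ref{thm:general}.

\section{Proof ideas and organization}

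\subsection{Notation and cited results}

All graphs are finite and simple. A \emph{model} of $H$ in $G$ assigns to the vertices of $H$ disjoint connected vertex sets of $G$, called \emph{branch sets}, so that adjacent vertices receive sets joined by an edge. Such a model exists exactly when $H$ is a minor of $G$.

We use two classical results without proof. The second is needed only for the case $(r,H)=(3,K_4)$.
\begin{itemize}
\item (Mader \cite{Mader}) For each proper minor-closed family there is an integer $d\ge1$ such that all its members are $d$-degenerate.
\item (Dirac \cite{Dirac}) Every graph with no $K_4$-minor is $2$-degenerate.
\end{itemize}

\subsection{Proof ideas}

Suppose that no gadget with fewer than $q$ edges is duplicable, and call gadgets of this size small. The key fact is that, for any nonempty vertex set $Y$, all the small gadgets attached to $Y$ together cover only $O(|Y|)$ vertices. For disjoint gadgets this is a standard count. For overlapping ones, we add a maximal disjoint collection to $Y$ and repeat. Each round takes a vertex from every gadget not yet absorbed, so $q$ rounds absorb them all.

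Now let $Y$ be a small fraction of the vertices, those of largest degree, and let $z$ be a vertex left uncovered. A subgraph of minimum degree at least $r$ through $z$ must use $q$ edges close to $z$, and only boundedly many such edges exist. We delete $z$, repeat, and take a union bound.

Several ingredients are borrowed. The extremal examples, the idea of separating two of them by a congruence modulo $3$, and the union bound along a deletion order are due to Liu and Wei \cite{LW}. The count of hearts in Lemma \ref{lem:packing} is the argument of Ossona de Mendez, Oum and Wood \cite[Lemma 2.2]{OOW}, also used in \cite{LW}; see \cite{EKKOS} for a precursor. Lemma \ref{lem:closure} is in the spirit of the closure lemmas of \cite{Drange,Eiben}, and it uses a maximal disjoint collection as in the proof of the sunflower lemma \cite{ER}.

Liu and Wei also enlarge a vertex set in rounds. They pack connected subgraphs with many neighbors in the set, measure progress lexicographically by the neighborhoods of balls of all radii, and look for gadgets afterwards. The simplification here is to pack the gadgets themselves. Progress is then just the number of vertices absorbed.

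\subsection{Organization of the paper}

Section \ref{sec:upper} treats the upper bounds. Section \ref{sec:closure} proves the key fact above, and Section \ref{sec:lower} turns it into the lower bounds. The three theorems are deduced in Section \ref{sec:proofs}, and Section \ref{sec:remarks} contains some remarks.

\section{Upper bounds for the threshold probabilities}\label{sec:upper}

The next lemma combines the examples of \cite[Section 3]{LW}. Its list assignment extends the familiar one for $K_{r,r^r}$ \cite{ERT}.

\begin{lemma}\label{lem:upper}
If a gadget $F$ with $q$ edges is duplicable in a minor-closed family $\G$, then $p_\G^{\D_r}=O(n^{-1/q})$. If its body is complete, then also $p_\G^{\chi_r^\ell}=O(n^{-1/q})$.
\end{lemma}

\begin{proof}
Let $F$ have heart $Z$ and $k$ body vertices. For large $n$, put $m=\lfloor(n-|Z|)/k\rfloor$, and let $G_n$ be $F^{(m)}$ together with enough isolated vertices to have order $n$. It is a subgraph of $F^{(m+1)}$, so $G_n\in\G$.

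The number of the $m$ copies of $F$ that survive in $G_n(p)$ is binomial with mean $mp^q$. If $pn^{1/q}\to\infty$, this mean tends to infinity. So for each fixed $t$, the graph $G_n(p)$ a.a.s.\ contains $F^{(t)}$. The first assertion follows because $\delta(F^{(r)})\ge r$.

Suppose the body is complete. It suffices to show that $F^{(t)}$ is not $r$-choosable for $t=r^{|Z|}$. Give the vertices of $Z$ disjoint lists of size $r$, and index the $t$ bodies by the colorings $\varphi$ of $Z$ from these lists. Fix $k-1$ new colors. Give a vertex $x$ in the body indexed by $\varphi$ the new colors, together with $\varphi(z)$ for each neighbor $z\in Z$ of $x$. This list has size $\deg_F(x)\ge r$. A proper coloring from these lists restricts to some $\varphi$ on $Z$. The corresponding body is then a $K_k$ colored with $k-1$ colors, which is impossible.
\end{proof}

\section{Small gadgets attached to a vertex set}\label{sec:closure}

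In this section and the next, $\G$ is a proper minor-closed family, and $q$ is a positive integer such that \emph{no gadget with fewer than $q$ edges is duplicable in $\G$}. Let $d$ be given by Mader's theorem. All constants depend only on $\G$, $r$ and $q$.

A gadget is \emph{small} if it has fewer than $q$ edges. Being connected, it then has at most $q$ vertices. For a graph $G$ and $Y\subseteq V(G)$, a \emph{$Y$-gadget} is a small gadget that is a subgraph of $G$, with its heart contained in $Y$ and its body disjoint from $Y$. The following is immediate from Definition \ref{def:gadget}.
\begin{itemize}
\item[$(*)$] Let $R$ be a subgraph of $G$, and let $C$ be a component of $R-Y$ whose vertices all have degree at least $r$ in $R$. Then the edges of $R$ with an end in $C$ form a gadget with body $C$ and heart contained in $Y$.
\end{itemize}

\begin{lemma}\label{lem:packing}
There is an integer $a$ such that, for all $G\in\G$ and nonempty $Y\subseteq V(G)$, every collection of $Y$-gadgets with pairwise disjoint bodies has at most $a|Y|$ members.
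\end{lemma}

\begin{proof}
There are finitely many small gadgets up to isomorphism, and none is duplicable. So there is a $t$ such that $F^{(t)}\notin\G$ for every small gadget $F$. The members of the collection with a given heart fall into a bounded number of classes under isomorphisms fixing the heart pointwise. Any $t$ members of one class would form some $F^{(t)}$ in $G$. Hence at most a constant number $b$ of members share any one heart.

It remains to count the distinct hearts. Start with the edgeless graph $J$ on $Y$, and consider these hearts one at a time. If the current heart has two vertices $x,y$ that are not yet adjacent in $J$, add the edge $xy$ to $J$. This edge can be produced in $G$ by contracting into $x$ the body of a member with that heart. The bodies are disjoint and avoid $Y$, so the final graph $J$ is a minor of $G$.

Thus $J$ is $d$-degenerate, and its vertices can be ordered so that each has at most $d$ later neighbors. It therefore has at most $d|Y|$ edges and at most $2^d|Y|$ nonempty cliques. Every nonempty heart either contributed an edge to $J$ or is a clique of $J$. So $a=b(d+2^d+1)$ works.
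\end{proof}

\begin{lemma}\label{lem:closure}
There is a positive integer $K$ such that, for all $G\in\G$ and nonempty $Y\subseteq V(G)$, some set of at most $K|Y|$ vertices contains $Y$ and the bodies of all $Y$-gadgets.
\end{lemma}

\begin{proof}
Let $Y_0=Y$. Given $Y_i$, choose a maximal collection of $Y_i$-gadgets with pairwise disjoint bodies, and add the vertices of these bodies to $Y_i$ to obtain $Y_{i+1}$. By Lemma \ref{lem:packing}, $|Y_{i+1}|\le(1+aq)|Y_i|$. So $|Y_q|\le K|Y|$ for $K=(1+aq)^q$.

Let $F$ be any $Y$-gadget. If $V(F)\not\subseteq Y_i$, then by $(*)$ a component of $F-Y_i$ is the body of a $Y_i$-gadget. By maximality, this component meets $Y_{i+1}$. Thus $|V(F)-Y_i|$ decreases in every round until it is zero. Since $|V(F)|\le q$, we get $V(F)\subseteq Y_q$.
\end{proof}

\section{Lower bounds for the threshold probabilities}\label{sec:lower}

\begin{lemma}\label{lem:local}
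There is a constant $M$ such that every $G\in\G$ with more than $K$ vertices has a vertex $z$ and a set $S$ of at most $M$ edges with the following property. Every subgraph $R$ of $G$ with $z\in V(R)$ and $\delta(R)\ge r$ contains at least $q$ edges of $S$.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$, and let $Y$ consist of $\lfloor n/(K+1)\rfloor\ge1$ vertices of largest degree. The degrees sum to at most $2dn$, so every vertex outside $Y$ has degree at most
\[
\frac{2dn}{|Y|+1}\le\Delta:=2d(K+1).
\]
Since $K|Y|<n$, Lemma \ref{lem:closure} gives a vertex $z\notin Y$ that lies in the body of no $Y$-gadget. Let $W$ be the set of vertices at distance less than $q$ from $z$ in $G-Y$. Let $S$ be the set of edges of $G$ with an end in $W$. Then $|S|\le M:=q\Delta^q$.

Given $R$, let $C$ be the component of $R-Y$ containing $z$. If $C$ has a vertex outside $W$, then a path in $C$ from $z$ to that vertex has at least $q$ edges, and its first $q$ edges lie in $S$. Otherwise, all edges of $R$ with an end in $C$ lie in $S$. By $(*)$ they form a gadget with body $C$ and heart in $Y$. By the choice of $z$, this gadget is not small.
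\end{proof}

\begin{proposition}\label{prop:lower}
For every $n$-vertex graph $G\in\G$ and every $p\in[0,1]$,
\[
\Pr(G(p)\notin\D_r)\le n(Mp)^q+K^2p.
\]
Consequently $p_\G^\P=\Omega(n^{-1/q})$ for $\P\in\{\D_r,\chi_r^\ell\}$.
\end{proposition}

\begin{proof}
For $i=1,2,\dots$, apply Lemma \ref{lem:local} to $G-\{z_1,\dots,z_{i-1}\}$ to obtain a vertex $z_i$ and an edge set $S_i$. Stop when at most $K$ vertices remain.

Suppose $G(p)$ has a subgraph $R$ with $\delta(R)\ge r$. If $R$ contains some $z_i$, take the least such $i$; then $G(p)$ contains $q$ edges of $S_i$. For each $i$, this event has probability at most $(Mp)^q$. If $R$ contains no $z_i$, then $G(p)$ has an edge among the remaining vertices, which has probability at most $K^2p$. The inequality follows, and its right side tends to $0$ when $p=o(n^{-1/q})$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
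Combine Lemma \ref{lem:upper} and Proposition \ref{prop:lower}.
\end{proof}

It remains to find the duplicable gadgets with fewest edges in $\M(H)$. Put
\[
f(k)=kr-\binom k2 .
\]
Any $k$ body vertices of a gadget are incident with at least $f(k)$ edges. For $1\le k\le r+1$, let $A_k$ be the gadget $I_{r+1-k}\vee K_k$ with body $K_k$. It has exactly $f(k)$ edges.

\begin{lemma}\label{lem:count}
Let $\tau=\tau(H)\ge1$.
\begin{enumerate}
\item A gadget duplicable in $\M(H)$ has at most $\tau-1$ heart vertices, and hence at least $r+2-\tau$ body vertices.
\item If $A_k$ is not duplicable in $\M(H)$, then $H$ is a subgraph of $K_{r+1-k}\vee sK_k$ for some $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a gadget with heart $Z$. Contracting the bodies of $F^{(t)}$ gives $K_{|Z|,t}$. If $|Z|\ge\tau$ and $t\ge\binom\tau2+|V(H)|$, this graph has $K_\tau\vee I_{|V(H)|}$ as a minor, and so has an $H$-minor. Since every gadget has at least $r+1$ vertices, Statement 1 follows.

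For Statement 2, take a model of $H$ in some $A_k^{(t)}$. At most $r+1-k$ branch sets meet the heart, and each of the others lies in one body. So deleting at most $r+1-k$ vertices from $H$ leaves components with at most $k$ vertices each.
\end{proof}

One more gadget is needed. For $r\ge4$, let $L$ have heart $\{z_1,\dots,z_{r-1}\}$ and a triangle $x_1x_2x_3$ as its body, where $x_i$ is adjacent to every heart vertex except $z_i$. It has $3r-3$ edges.

\begin{lemma}\label{lem:L}
If $r\ge4$ and $H$ is a minor of $L^{(t)}$ with $\delta(H)\ge r$, then $|V(H)|\equiv r-1\pmod 3$.
\end{lemma}

\begin{proof}
Fix a model of $H$. A body vertex has exactly $r$ neighbors, so
\begin{itemize}
\item[$(\dagger)$] if a body vertex is a branch set by itself, then its neighbors lie in $r$ distinct branch sets.
\end{itemize}
At most $r-1$ branch sets meet the heart, and each of the others lies inside one body. As $|V(H)|>r-1$, some body contains a branch set. Let $T=x_1x_2x_3$ be any such body.

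A branch set inside $T$ is adjacent only to branch sets that meet the heart or lie inside $T$. Since $\delta(H)\ge r$, there are at least two branch sets inside $T$. One of them is a singleton, say $\{x_1\}$. By $(\dagger)$, the vertices $x_2$ and $x_3$ lie in distinct branch sets, so a second one is also a singleton, say $\{x_2\}$. Every heart vertex is adjacent to $x_1$ or $x_2$, and $x_3$ is adjacent to both. By $(\dagger)$, the branch set containing $x_3$ avoids the heart, so it is $\{x_3\}$.

Thus each body contains either zero or three branch sets. Any two heart vertices have a common neighbor in $T$, so $(\dagger)$ shows that exactly $r-1$ branch sets meet the heart. The congruence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The gadgets $A_k$ and $L$ have complete bodies. By Theorem \ref{thm:general}, it suffices in Statements 1--4 to show that one of them is duplicable in $\M(H)$ and has $q$ edges, and that no duplicable gadget has fewer.

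\smallskip\noindent\emph{Statement 1.}
Every gadget has at least $f(1)=r$ edges. Since $\tau>r$, no graph $K_r\vee sK_1$ contains $H$. So $A_1$ is duplicable by Lemma \ref{lem:count}(2).

\smallskip\noindent\emph{Statement 2.}
Let $k=r+2-\tau$. Every duplicable gadget has at least $f(k)$ edges by Lemma \ref{lem:count}(1), and $A_k$ is duplicable by Lemma \ref{lem:count}(2).

\smallskip\noindent\emph{Statement 3.}
A vertex outside a minimum vertex-cover has all its neighbors in that cover, so $\tau\ge\delta(H)$. Hence $\tau=r$, and Statement 2 applies.

\smallskip\noindent\emph{Statement 4.}
Again $\tau=r$. A duplicable gadget has at most $r-1$ heart vertices and at least two body vertices. If it has exactly two body vertices, the degree condition forces it to be $A_2$. But contracting $\binom{r-1}{2}$ bodies into the heart shows that $A_2^{(t)}$ has $K_{r-1}\vee sK_2$ as a minor for $t\ge s+\binom{r-1}{2}$. So by the hypothesis on $H$, the gadget $A_2$ is not duplicable. Hence every duplicable gadget has at least $f(3)=3r-3$ edges.

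If $A_3$ is duplicable, we are done. Otherwise $H$ is a subgraph of some $K_{r-2}\vee sK_3$, by Lemma \ref{lem:count}(2). The vertices of $sK_3$ have degree exactly $r$ in this graph, so if one of them belongs to $H$, then so do all its incident edges. At least one of them belongs to $H$, as $|V(H)|>r$. Therefore
\[
H=H_0\vee jK_3\qquad\text{with } |V(H_0)|=r-2 \text{ and } j\ge1 .
\]
If $r\le3$, then $H_0$ has at most one vertex, and $r=\tau=r-2+2j$. This gives $j=1$ and $H\in\{K_3,K_4\}$, which is excluded. So $r\ge4$. Since $|V(H)|\equiv r-2\pmod3$, Lemma \ref{lem:L} shows that $L$ is duplicable.

\smallskip\noindent\emph{The constant thresholds.}
It suffices to check that all large members of $\M(H)$ are $(r-1)$-degenerate. For $(r,H)=(2,K_3)$ they are forests, and for $(r,H)=(3,K_4)$ this is Dirac's theorem. Finally, suppose $H$ consists of isolated vertices and at most one star with at most $r$ edges. Then a member of $\M(H)$ with at least $|V(H)|$ vertices has no vertex of degree $r$ or more.
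\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $q_0$ be the least number of edges of a gadget duplicable in $\M(H)$, with $q_0=\infty$ if there is none. If $F'$ is obtained by padding $F$, then $F^{(t)}\subseteq (F')^{(t)}\subseteq F^{(t+\tau)}$. So padding does not affect duplicability. By Lemma \ref{lem:count}(1), every duplicable gadget can be padded. Hence
\[
s_r(H)=\min\Big\{q_0-1,\binom{r+1}{2}\Big\}.
\]
Lemma \ref{lem:count}(1) also gives $q_0\ge f(r+2-\tau)$. Counting the non-edges of $A_{r+2-\tau}$ gives $f(r+2-\tau)=\binom{r+1}{2}-\binom{\tau-1}{2}$. This proves Statement 1. Statement 2 follows from Proposition \ref{prop:lower}, because $s_r(H)+1\le q_0$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:general} reduces Question \ref{q:main}, for every connected $H$, to finding a duplicable gadget with fewest edges. Indeed, a connected $H$-minor free graph of minimum degree at least $r$ is then a duplicable gadget with empty heart. So if there is no duplicable gadget, all of $\M(H)$ is $(r-1)$-degenerate and the threshold is $\Theta(1)$. Finding the optimal gadget can still be hard, since deciding for all $r$ whether one exists amounts to knowing the maximum degeneracy in $\M(H)$.

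The exponent can exceed the cap $\binom{r+1}{2}$ of Theorem \ref{thm:second}. Let $\G$ be the planar graphs and $r=4$, where \cite{LW} gives the bounds $\Omega(n^{-1/9})$ and $O(n^{-1/12})$ for $\D_4$. A duplicable gadget $F$ has at most two heart vertices, since $K_{3,3}\notin\G$. If it has at most $10$ edges, then it is $A_3$ or its body is a complete graph on at least four vertices. In either case $F^{(2)}$ has a $K_5$-minor, a contradiction. On the other hand, the octahedron minus an edge $uv$, with heart $\{u,v\}$, is duplicable and has $11$ edges. Hence $p_\G^{\D_4}=\Theta(n^{-1/11})$.

For choosability, Theorem \ref{thm:general} determines the threshold only when an optimal gadget has a complete body. This covers Statements 1--4 of Theorem \ref{thm:main}, but it leaves the following open.

\begin{question}
Suppose that some gadget $F$ is duplicable in a proper minor-closed family $\G$, and that $F^{(t)}$ is not $r$-choosable for some $t$. If $q$ is the least number of edges of such a gadget, is $p_\G^{\chi_r^\ell}=\Theta(n^{-1/q})$?
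\end{question}

\end{document}
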